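# Degrees of Freedom of Interference Networks with Hop-Limited Cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degrees of freedom (DoF) are studied in interference networks where each message is available at the transmitters within $t$ hops of its source and is decoded from the antennas within $r$ hops of its destination. Exact answers have been known for linear networks. It is shown that, for almost all channel gains, every user of *every* network can achieve $\frac{t+r+1}{t+r+2}$ DoF. This value is shown to be optimal for every large translation-invariant network in any dimension, including the hexagonal cellular network. It is attained with $t+r$ rounds of conferencing over links of prelog less than one. The scheme carries the nested message assignment that is optimal for Wyner's linear network over from users to interference alignment directions, so that one class of directions is deactivated instead of a set of cells. Finally, exact DoF regions are obtained for traffic with several delay classes, together with the optimal DoF under a constraint on the average number of hops.

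## I. Introduction

Cooperating basestations can remove interference, but a message can cross only a few backhaul links before it is due. A basic question is how many degrees of freedom remain when a message may be shared with transmitters at most $t$ hops away and may be decoded from antennas at most $r$ hops away. Throughout, $D=t+r$.

For Wyner's linear networks [2], the answer is known. When cooperation follows the interference links, the asymptotic per user DoF is $\frac{D+1}{D+2}$ in both the asymmetric and the symmetric network [3], [4]. The optimal schemes silence a few nodes so that the line falls into short pieces.

In the plane, a piece has a long boundary. The hexagonal network can be cut into clusters of radius $D/2$, for even $D$, separated by silent cells [5]. This gives the per user DoF

$$
\frac{3D^2+6D+4}{3(D+2)^2}=1-\frac{2}{D+2}+O(D^{-2}). \tag{1}
$$

The loss is about twice that of the line. To our knowledge, the optimal value has not been determined for any $D\ge1$ in the hexagonal network or in any other two-dimensional lattice. In an expander network, no cheap cut into small pieces exists at all.

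Our starting point is the scheme of Bande, El Gamal and Veeravalli [1] for the linear network. Interference there moves along a chain. One transmitter in each block is deactivated to end the chain, and each message is given to just the transmitters needed to cancel it until the chain ends. The transmit sets therefore form a staircase, which is what makes the scheme optimal under an average backhaul constraint.

We show that such a chain is present in every network. If signals are modulated on monomials in the cross gains, each cross link raises the degree of a monomial by one. Interference thus moves along the chain of degrees, whatever the topology. We leave one degree in every $D+2$ unused and apply the staircase to the others. This gives the following results.

- Every user of every network achieves $\frac{D+1}{D+2}$ DoF (Theorem 1).
- This is optimal for every lattice network (Theorem 2). The hexagonal network therefore has the same DoF as Wyner's line.
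- For lattice networks with cooperation on one side, we find the DoF region for any number of delay classes (Theorem 3) and the optimal DoF under an average hop constraint (Corollary 2).
- With cooperation on both sides and $t,r$ odd, half a DoF per user can be carried by messages that use no cooperation, with no loss in sum DoF (Theorem 4).

### A. Related Work

The works [1] and [6] limit the *size* of transmit sets and have no receiver cooperation. The hop-limited model is that of [3], [4]. Conferencing with a limited number of rounds was solved for Wyner's asymmetric network in [7], which also divides a chain between receiver-side and transmitter-side cancellation. Mixed-delay traffic was studied for linear networks in [8], and for linear and hexagonal networks in [5]. The alternation of fast and slow signals in Theorem 4 comes from those papers. Sectorized networks were treated in [9]. The two-dimensional schemes in [5] and [9] silence nodes to form clusters.

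Signaling on monomials is due to Cadambe and Jafar [10] and, for constant gains, to Motahari et al. [11]. For $D=0$ our scheme is a form of theirs. Successive cancellation along monomials appears in aligned interference neutralization [12] and in cooperation alignment [13]. In [13], the number of cancellation steps grows with the number of monomials. The new step here is to cut this chain periodically. The depth of cooperation then depends on neither the network nor the number of monomials, and the resulting loss is exactly optimal on lattices.

Our converse uses the signal reconstruction argument of [1], [4], [6]. We apply it to randomly shifted strips, a standard device in geometric covering [14].

### B. Document Organization

Section II gives the model, and Section III the lemmas behind the lower and upper bounds. Section IV treats arbitrary networks and Section V treats lattices. Section VI concludes. The lattice upper bound is proved in the appendix.

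## II. System Model and Notation

There are $K$ single-antenna transmitter-receiver pairs, with

$$
Y_k=\sum_{j}H_{kj}X_j+Z_k .
$$

All quantities are real. The noises are independent standard Gaussians, and each transmitter has average power at most $P$. The gains are constant and known to all nodes. The direct gains and a prescribed set of $E\geq1$ cross gains are drawn from a joint density, and all other gains are zero. We write $j\to k$ if $H_{kj}$ is one of these cross gains, and call $j\to k$ a *hop*.

### A. Lattice Networks

Let $\mathcal N\subset\mathbb Z^\nu$ be a finite set containing $0$ and at least one other point. The *lattice network* has user set $\Lambda=\{1,\dots,N\}^\nu$, and transmitter $j$ is heard at receiver $k$ if and only if $k-j\in\mathcal N$. Only the connectivity is translation invariant, and each link has its own gain.

Wyner's two networks have $\mathcal N=\{0,1\}$ and $\mathcal N=\{-1,0,1\}$. The hexagonal network has

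$$
\mathcal N=\{0,\pm(1,0),\pm(0,1),\pm(1,1)\}.
$$

We write $t\mathcal N$ for the $t$-fold sumset, with $0\mathcal N=\{0\}$.

### B. Hop-Limited Cooperation

A message of user $i$ has *type* $(t,r)$ if the following two conditions hold.

- It is available at the transmitters that can be reached from $i$ in at most $t$ hops.
- It is decoded from the outputs of the antennas from which $i$ can be reached in at most $r$ hops.

If every link has a reverse link, these two sets are ordinary balls in the connectivity graph.

In the *conferencing* model, each transmitter starts with its own message and each receiver with its own output. The transmitters talk for $t$ rounds before transmission, and the receivers for $r$ rounds after it. In each round, every node may send data along each of its outgoing hops. The *prelog* of a link is its total rate divided by $\frac12\log P$. Conferencing gives no more side information than type $(t,r)$, so our upper bounds apply to it at any prelog.

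### C. Degrees of Freedom

A message of rate $R(P)$ has DoF $\lim_{P\to\infty}R(P)/(\frac12\log P)$. Achievability means vanishing error probability as the block length grows, for almost all gains, and DoF regions are taken to be closed.

When each user has one message of type $(t,r)$, let $\eta$ be the largest sum DoF. For a lattice network, define

$$
\tau(t,r)=\lim_{N\to\infty}\frac{\eta}{K}.
$$

More generally, each user may have one independent message of each of finitely many types $(t_c,r_c)$, with DoF $d_{k,c}$. The *per user DoF region* is the closure of the set of achievable limits

$$
S_c=\lim_{N\to\infty}\frac1K\sum_k d_{k,c}.
$$

This region is convex by time sharing. A message may also be split, and its parts carried under types with smaller $t$ and $r$.

## III. Proof Techniques

### A. Coding Schemes

Fix $D\ge0$, a positive multiple $n$ of $D+2$, and an integer $Q\geq 2$. Let $\mathcal M_n=\{0,\dots,n-1\}^E$, with one coordinate $a_{kj}$ for each hop $j\to k$, and let $e_{kj}$ be the corresponding unit vector. The *level* of $a\in\mathcal M_n$ is the sum of its coordinates modulo $D+2$. Since $D+2$ divides $n$, each level contains exactly

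$$
b=\frac{n^E}{D+2}
$$

points.

A *level-$s$ array* $x_s$ holds a symbol $x_k[a]\in\mathbb Z_Q$ for every user $k$ and every $a$ of level $s$. Define a map $A$ from level $s-1$ to level $s$ by

$$
(Ax_{s-1})_k[a]=\sum_{j\to k:\ a_{kj}\ge1}x_j[a-e_{kj}] .
$$

The part of $Ax$ at user $k$ depends only on the parts of $x$ at users one hop before $k$. Consider the noiseless channel

$$
y_s=x_s+Ax_{s-1},\qquad s=0,\dots,D,\qquad x_{-1}=0, \tag{2}
$$

over $\mathbb Z_Q$. This is one block of Wyner's asymmetric network, with levels in place of users and $A$ in place of the cross gain.

A *chain code* consists of linear maps, defined for all $n$ and $Q$, that encode data arrays $w_0,\dots,w_D$ into $x_0,\dots,x_D$ and recover them from $y_0,\dots,y_D$. We say that $w_s$ has type $(t_s,r_s)$ if each user's part of it affects only inputs within $t_s$ hops, and is recovered from outputs within $r_s$ hops, in the sense of Section II-B.

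To realize (2), we use the following consequence of the theorem of Kleinbock and Margulis that nondegenerate analytic manifolds are extremal.

**Lemma 1** ([15]; see also [11]). *Let $f_1=1,f_2,\dots,f_m$ be distinct monomials in $E$ variables, with $m\geq2$. For almost every $g\in\mathbb R^E$ and every $\epsilon>0$, there is $c>0$ such that*

$$
\Big|\sum_i q_if_i(g)\Big|\ge c\,\|q\|_\infty^{-(m-1+\epsilon)}\qquad\text{for all nonzero }q\in\mathbb Z^m .
$$

**Lemma 2.** *Suppose that there is a chain code in which $w_s$ has type $(t_s,r_s)$. Then all users can simultaneously achieve $\frac1{D+2}$ DoF for each of $D+1$ messages of types $(t_0,r_0),\dots,(t_D,r_D)$.*

*Proof.* Put $g_{kj}=H_{kj}/H_{kk}$ and $g^a=\prod_{j\to k} g_{kj}^{a_{kj}}$. The vector $g$ has a density, so almost surely Lemma 1 applies to the monomials $g^a$, $a\in\mathcal M_{n+1}$, for every $n$. Fix $n$ and $\epsilon>0$, and let

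$$
m=(n+1)^E,\qquad Q=\big\lfloor P^{1/(2m+4\epsilon)}\big\rfloor,\qquad \lambda=\frac{\sqrt P}{Q\sum_{a\in\mathcal M_n}|g^a|}.
$$

Represent symbols by integers in $\{0,\dots,Q-1\}$, and set $x_j[a]=0$ whenever $a$ has level $D+1$. Transmitter $j$ sends

$$
X_j=\lambda\sum_{a\in\mathcal M_n}x_j[a]\,g^a ,
$$

which satisfies $|X_j|\le\sqrt P$. Antenna $k$ observes

$$
\frac{Y_k}{H_{kk}}=\lambda\sum_{a\in\mathcal M_{n+1}}v_k[a]\,g^a+\frac{Z_k}{H_{kk}},
$$

where the $v_k[a]$ are integers with $0\le v_k[a]<KQ$. For $a\in\mathcal M_n$,

$$
v_k[a]=x_k[a]+\sum_{j\to k:\ a_{kj}\ge1}x_j[a-e_{kj}].
$$

Modulo $Q$, these are the outputs in (2). In particular, level $0$ is free of interference because level $D+1$ is empty.

By Lemma 1, distinct vectors $v_k$ give noiseless observations at distance at least

$$
c\lambda(KQ)^{-(m-1+\epsilon)}\ \ge\ c'P^{\epsilon/(2m+4\epsilon)},
$$

where $c'>0$ does not depend on $P$. Call a channel use *bad* if some $|Z_k/H_{kk}|$ is at least half this bound. Bad uses occur independently, with a probability $p(P)$ that tends to zero. In every other use, each antenna finds $v_k$ from its own output, and the chain code delivers all data arrays correctly.

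It remains to correct the bad uses. Fix $\delta>0$. Encode each message with a code over the alphabet $\mathbb Z_Q^b$ of relative distance greater than $\delta$, and send one letter per channel use. By the Gilbert–Varshamov argument, such codes exist with rate at least $(1-\delta)b\log Q-1$ bits. Once $p(P)<\delta/2$, the error probability vanishes with the block length. Each message thus has DoF at least $(1-\delta)b/(m+2\epsilon)$. Since

$$
\frac bm=\frac1{D+2}\Big(\frac n{n+1}\Big)^E,
$$

letting $\delta,\epsilon\to0$ and $n\to\infty$ completes the proof. ∎

### B. Converse Proofs

The next lemma adapts the reconstruction bound of [1, Lemma 1] and [6, Lemma 4] to our message types.

**Lemma 3.** *Let $\mathcal A$ be a set of antennas and $\mathcal U$ a set of transmitters such that $H_{\mathcal A,\mathcal U}$ has full column rank. Let $\mathcal W$ be a set of messages, each of which is decoded only from antennas in $\mathcal A$ or is available only at transmitters in $\mathcal U$. Then the sum DoF of $\mathcal W$ is at most $|\mathcal A|$.*

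*Proof.* Bars denote complements. Choose a matrix $\Gamma$ with $H_{\bar{\mathcal A},\mathcal U}=\Gamma H_{\mathcal A,\mathcal U}$, and put $G=Z_{\bar{\mathcal A}}-\Gamma Z_{\mathcal A}$. Then

$$
Y_{\bar{\mathcal A}}=\Gamma Y_{\mathcal A}+\big(H_{\bar{\mathcal A},\bar{\mathcal U}}-\Gamma H_{\mathcal A,\bar{\mathcal U}}\big)X_{\bar{\mathcal U}}+G. \tag{3}
$$

Give a decoder $Y_{\mathcal A}^\ell$ and $G^\ell$, where $\ell$ is the block length, together with all messages outside $\mathcal W$. It first decodes the messages that use only antennas in $\mathcal A$. The remaining messages do not affect $X_{\bar{\mathcal U}}$, so it can compute these inputs. It then obtains $Y_{\bar{\mathcal A}}$ from (3) and decodes the rest of $\mathcal W$. It errs only if an original decoder errs.

Since $G^\ell$ is independent of the messages, Fano's inequality bounds $\ell$ times the sum rate of $\mathcal W$ by

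$$
h(Y_{\mathcal A}^\ell)-h(Z_{\mathcal A}^\ell\mid G^\ell)+o(\ell).
$$

The first term is at most $\ell\,(\frac{|\mathcal A|}2\log P+O(1))$. The second is $\ell$ times a finite constant, because $(Z_{\mathcal A},G)$ is a nondegenerate Gaussian vector. ∎

All our upper bounds follow from one family of inequalities. Write $x^+=\max\{x,0\}$ and

$$
\omega_\rho(t,r)=\min\{\rho+2,\ (\rho+1-t)^++(\rho+1-r)^+\}.
$$

**Lemma 4.** *In a lattice network, every point of the per user DoF region satisfies*

$$
\sum_c\omega_\rho(t_c,r_c)\,S_c\le\rho+1\qquad\text{for every integer }\rho\ge0. \tag{4}
$$

*Proof.* See the appendix. ∎

We will use two values of the weight. If $t+r\le\rho$, then $\omega_\rho(t,r)=\rho+2$. If one of $t,r$ is zero and the other exceeds $\rho$, then $\omega_\rho(t,r)=\rho+1$.

## IV. Arbitrary Networks

### A. Example: $t=1$, $r=0$

There are three levels, and level $2$ is deactivated. Each transmitter sends its own data on level $0$, so $x_0=w_0$. This data interferes on level $1$ at the receivers one hop away. Their transmitters know the data and subtract it in advance by sending $x_1=w_1-Aw_0$.

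The subtraction causes new interference, which would require a second hop of cooperation to remove. All of it, however, falls on the unused level $2$. Thus $y_0=w_0$ and $y_1=w_1$, and every user achieves $\frac23$ DoF without any node being silenced.

### B. Main Result

**Theorem 1.** *In every network, all users can simultaneously achieve*

$$
\frac{t+r+1}{t+r+2}
$$

*DoF with messages of type $(t,r)$. The same holds in the conferencing model, with prelog $\frac t{t+r+2}$ on each transmitter link and $\frac r{t+r+2}$ on each receiver link.*

*Proof.* Use the chain code

$$
x_s=\begin{cases}w_s,&0\le s\le r,\\ w_s-Ax_{s-1},&r<s\le D.\end{cases}
$$

For $s\le r$, equation (2) gives $w_s=y_s-Aw_{s-1}$, where $w_{-1}=0$. By induction, $w_s$ is recovered from outputs within $s$ hops. For $s>r$, we have $y_s=w_s$.

On the transmitter side, $w_s$ affects no later input if $s<r$. If $s\ge r$, it affects $x_{s'}$, for $s\le s'\le D$, only within $s'-s$ hops. Hence $w_s$ has type

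$$
(0,s)\ \text{ for } s<r,\qquad (t,r)\ \text{ for } s=r,\qquad (D-s,0)\ \text{ for } s>r. \tag{5}
$$

None of these needs more side information than $(t,r)$. Lemma 2 gives a total of $\frac{D+1}{D+2}$ DoF to each user.

For conferencing, in round $i=1,\dots,t$ each transmitter sends its part of $x_{r+i-1}$ along its outgoing hops. This lets every transmitter form its part of $x_{r+i}$. In round $i=1,\dots,r$ each receiver sends its estimate of its part of $w_{i-1}$, which lets every receiver form its part of $w_i$. A round costs $b\log Q$ bits per link and channel use, which is a prelog of $b/(m+2\epsilon)\le\frac1{D+2}$. ∎

**Remark 1.** The radii $t,t-1,\dots,0$ in (5) are the staircase of transmit sets in [1], and the empty level is its deactivated transmitter. In [1], the steps of the staircase belong to different users. Here every user has one message on each step.

Recall that the backhaul load $B$ of [1] is the average size of a transmit set. Taking $r=0$ and counting the transmitters within $t$ hops gives the following.

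**Corollary 1.** *If each transmitter is heard by at most $\Delta$ unintended receivers, then a per user DoF of $\frac{t+1}{t+2}$ is achievable with backhaul load $B\le1+\Delta+\dots+\Delta^t$. In particular, the per user DoF tends to one as $B\to\infty$, uniformly over all such networks.*

**Remark 2.** The zero-forcing schemes of [1] do not have this property. Take a bounded-degree expander in which every set $\mathcal S$ of at most $K/2$ transmitters is heard by at least $(1+\kappa)|\mathcal S|$ receivers, where $0<\kappa\le1$. At most $B\sqrt K$ messages have transmit sets larger than $\sqrt K$. Let $\mathcal S$ be a union of transmit sets of other transmitted messages.

By [1, Lemma 2], the active receivers that hear one transmit set can be matched into that set. The same holds for $\mathcal S$: when the sets are added one at a time, each new receiver is matched to a new transmitter. So at most $|\mathcal S|$ active receivers hear $\mathcal S$.

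If the union of all these sets has size at most $K/2$, then at most $K/2+B\sqrt K$ receivers are active. Otherwise we can choose $K/2-\sqrt K\le|\mathcal S|\le K/2$, and at least $\kappa|\mathcal S|$ receivers are inactive. For every fixed $B$, zero-forcing therefore achieves at most $1-\kappa/2+o(1)$ DoF per user.

## V. Lattice Networks

**Theorem 2.** *For every lattice network, in every dimension,*

$$
\tau(t,r)=\frac{t+r+1}{t+r+2}.
$$

*The same value is optimal in the conferencing model whenever the prelogs are at least those in Theorem 1.*

*Proof.* Theorem 1 gives the lower bound. Inequality (4) with $\rho=D$ gives $(D+2)S\le D+1$. ∎

The table compares the cluster scheme (1) with the optimal value for the hexagonal network.

| $D$ | 2 | 4 | 6 | Loss for large $D$ |
|---|---|---|---|---|
| Clusters | $7/12$ | $19/27$ | $37/48$ | $\sim 2/D$ |
| Optimal | $3/4$ | $5/6$ | $7/8$ | $\sim 1/D$ |

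### A. Delay Classes and the Average Hop Constraint

Suppose that only one side cooperates, and that messages of class $j$ may use $j$ hops, for $j=0,\dots,D$. Their type is $(j,0)$ in the downlink and $(0,j)$ in the uplink. Let $S_j$ be the per user DoF of class $j$, and put

$$
S=\sum_jS_j,\qquad S_{\le\rho}=\sum_{j\le\rho}S_j .
$$

**Theorem 3.** *For every lattice network, in both the downlink and the uplink, the per user DoF region is the set of nonnegative vectors satisfying*

$$
S_{\le\rho}\le(\rho+1)(1-S),\qquad \rho=0,\dots,D. \tag{6}
$$

*Proof.* Inequality (4) reads $(\rho+2)S_{\le\rho}+(\rho+1)(S-S_{\le\rho})\le\rho+1$, which is (6).

For achievability, let $u^{(i)}$ be the vector that gives $\frac1{i+1}$ to each of the classes $0,\dots,i-1$ and nothing to the others. For $1\le i\le D+1$, it is achieved by (5) with total depth $i-1$, placed entirely on the cooperating side. The vector $u^{(0)}$ is zero.

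Take a point satisfying (6). The case $\rho=D$ shows that $\sigma=1-S$ is positive and that $S\le(D+1)\sigma$. Write $S=i\sigma+\gamma$, where $i$ is an integer and $0\le\gamma<\sigma$. Then $i\le D+1$, and $\gamma=0$ if $i=D+1$. Consider

$$
u=(i+1)(\sigma-\gamma)\,u^{(i)}+(i+2)\gamma\,u^{(i+1)},
$$

where the second term is omitted if $\gamma=0$. The coefficients are nonnegative and sum to $\sigma+S=1$, so $u$ is achievable.

The vector $u$ gives $\sigma$ to each class below $i$ and $\gamma$ to class $i$. Its total is $S$, and its partial sums are $\min\{S,(\rho+1)\sigma\}\ge S_{\le\rho}$. The given point is therefore obtained from $u$ by moving traffic to higher classes, which is always allowed. ∎

We can now replace the worst-case constraint by an average one, as [1] does for the sizes of transmit sets.

**Corollary 2.** *Allow any finite number of classes, and require that $\sum_j jS_j\le\bar hS$, where $2\bar h$ is a nonnegative integer. Then the largest per user DoF of a lattice network is $\frac{2\bar h+1}{2\bar h+2}$.*

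*Proof.* Put $D=2\bar h$. The vector $u^{(D+1)}$ has average class $\bar h$ and the stated total. Conversely, Lemma 4 gives the inequality in (6) for all $\rho\geq0$, so

$$
\frac D2S\ \ge\ \sum_{\rho\ge0}(S-S_{\le\rho})\ \ge\ \sum_{\rho=0}^D\big(S-(\rho+1)(1-S)\big).
$$

The last sum equals $(D+1)S-\frac12(D+1)(D+2)(1-S)$. Rearranging gives $S\le(D+1)(1-S)$. ∎

An average of $\bar h$ hops is thus worth exactly as much as a worst case of $2\bar h$ hops.

### B. Mixed-Delay Traffic with Cooperation on Both Sides

Now let each user have a *fast* message of type $(0,0)$ and a *slow* message of type $(t,r)$, with per user DoF $S_F$ and $S_S$. If only one side cooperates, (4) with $\rho=0$ gives $2S_F+S_S\le1$. Cooperation on both sides removes this penalty.

**Theorem 4.** *Let $t$ and $r$ be odd. For every lattice network, the per user DoF region is the set of nonnegative pairs satisfying*

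$$
S_F\le\frac12,\qquad S_F+S_S\le\frac{D+1}{D+2}.
$$

*Every such pair is achievable in every network.*

*Proof.* The two bounds follow from (4) with $\rho=0$ and $\rho=D$, and they hold for all $t$ and $r$. Since slow traffic can be sent as fast traffic, it suffices to achieve the corner point $\big(\frac12,\frac D{2(D+2)}\big)$.

Put fast data on the $D/2+1$ even levels and slow data on the $D/2$ odd levels. Let

$$
x_s=\begin{cases}
w_s-Ax_{s-1},& s\text{ even},\\
w_s,& s\text{ odd},\ s\le r,\\
w_s+A^2x_{s-2},& s\text{ odd},\ s>r.
\end{cases}
$$

For odd $s$, the input $x_s$ depends only on slow data within $(s-r)^+\le t-1$ hops. For even $s$, it depends on the user's own fast data and on slow data within $t$ hops.

For even $s$, we have $y_s=w_s$, so fast data needs no receiver cooperation. For odd $s$, substitution in (2) gives

$$
y_s-Ay_{s-1}=x_s-A^2x_{s-2}.
$$

If $s>r$, the right side is $w_s$, which is thus recovered within one hop. If $s\le r$, then $w_s=y_s-Ay_{s-1}+A^2w_{s-2}$, with $w_{-1}=0$. By induction, $w_s$ is recovered within $s\le r$ hops. Lemma 2 now gives the corner point. ∎

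**Remark 3.** Suppose that only the total number of hops is prescribed, and that it is an even number $D\ge2$. The split $t=1$, $r=D-1$ achieves the region of Theorem 4. The upper bounds hold for every split, so this region is again exact.

## VI. Conclusion

We showed that $D$ hops of cooperation yield $\frac{D+1}{D+2}$ DoF per user in every network with generic gains, and that no lattice network does better. Wyner's line is therefore a worst case among all topologies. The extra loss of cluster schemes in the plane comes from placing the deactivated resources in space, and it disappears when they are placed among the alignment directions.

These results have limits. The scheme needs global channel knowledge and gains that are generic from link to link. As with other forms of asymptotic alignment, it approaches its DoF only at very high power. The converse uses translation invariance and does not cover, for example, the sectored network of [1], where Theorem 1 is only a lower bound. We have not determined the smallest sufficient conferencing prelogs, or the two-sided mixed-delay region when a prescribed $t$ or $r$ is positive and even.

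## Appendix: Proof of Lemma 4

We remove the antennas in a periodic family of strips, check the rank condition of Lemma 3, and average over the position of the strips. The argument holds for all nonzero values of the gains.

**Strips.** Choose a linear functional $\varphi$ that is injective on $\mathcal N$. Let its maximum on $\mathcal N$ be $\beta=\varphi(v_+)$ and its minimum be $-\alpha=\varphi(v_-)$. Since $0\in\mathcal N$, we have $\alpha,\beta\ge0$. Scale $\varphi$ so that $\alpha+\beta=1$.

Let $\theta$ be uniform on $[0,\rho+2)$. For integers $i\ge1$, define

$$
\mathcal L_i=\big\{k\in\mathbb Z^\nu:\ \varphi(k)-\theta\in[-i\alpha,\,i\beta)+(\rho+2)\mathbb Z\big\},
$$

and let $\mathcal L_i=\emptyset$ for $i\le0$. These sets increase with $i$, and

$$
\mathcal L_i+\mathcal N\subseteq\mathcal L_{i+1},\qquad \Pr[k\in\mathcal L_i]=\frac{\min\{i^+,\rho+2\}}{\rho+2}. \tag{7}
$$

Let $\Lambda_i=\{k\in\Lambda:k+i\mathcal N\subseteq\Lambda\}$, and set

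$$
\mathcal A=\Lambda\setminus\mathcal L_1,\qquad \mathcal U=\Lambda_1\cap\mathcal L_{\rho+1}.
$$

**The rank condition.** For $u\in\mathcal L_{\rho+1}$, let $\psi(u)$ be the representative of $\varphi(u)-\theta$ modulo $\rho+2$ in the interval

$$
J=[-(\rho+1)\alpha,\ (\rho+1)\beta).
$$

This interval has length $\rho+1$, so consecutive translates of $J$ are separated by half-open gaps of length one. Let $z\ne0$ be a vector supported on $\mathcal U$. We find an antenna $k\in\mathcal A$ with $(Hz)_k\neq0$.

*Case 1: some point of the support has $\psi\ge0$.* Choose $u$ in the support with the largest $\psi(u)$, and put $k=u+v_+$. Then $k\in\Lambda$, because $u\in\Lambda_1$. Moreover,

$$
\psi(u)+\beta\in[\beta,\ (\rho+2)\beta)\subseteq[\beta,\ \rho+2-\alpha),
$$

so $k\notin\mathcal L_1$ and hence $k\in\mathcal A$.

Any other transmitter heard at $k$ has the form $u'=u+v_+-v$, with $v\in\mathcal N\setminus\{v_+\}$. Thus $\xi=\varphi(u')-\varphi(u)$ lies in $(0,1]$. There are two possibilities.

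- If $\psi(u)+\xi\in J$, then $\psi(u')>\psi(u)$.
- Otherwise $\psi(u)+\xi$ lies in the gap just above $J$, and $u'\notin\mathcal L_{\rho+1}$.

In both cases $z_{u'}=0$. Therefore $(Hz)_k=H_{ku}z_u\ne0$.

*Case 2: every point of the support has $\psi<0$.* Choose $u$ in the support with the smallest $\psi(u)$, and put $k=u+v_-\in\Lambda$. Now

$$
\psi(u)-\alpha\in[-(\rho+2)\alpha,\ -\alpha)\subseteq[\beta-(\rho+2),\ -\alpha),
$$

so again $k\in\mathcal A$. Any other transmitter $u'$ heard at $k$ has $\xi=\varphi(u)-\varphi(u')\in(0,1]$. Either $\psi(u')<\psi(u)$, or $\psi(u)-\xi$ lies in the gap just below $J$. Hence $z_{u'}=0$, and $(Hz)_k=H_{ku}z_u\ne0$.

It follows that $H_{\mathcal A,\mathcal U}$ has full column rank for every $\theta$.

**The messages.** Let $L=1+\max_ct_c$. For $k\in\Lambda_L$, put the message of user $k$ and type $(t_c,r_c)$ into $\mathcal W$ if at least one of the following holds.

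1. $k\notin\mathcal L_{r_c+1}$. The message is decoded from antennas in $k-r_c\mathcal N$. By (7), none of these lies in $\mathcal L_1$, so all of them belong to $\mathcal A$.
2. $k\in\mathcal L_{\rho+1-t_c}$. The message is available only at transmitters in $k+t_c\mathcal N$. By (7) and the choice of $L$, all of these belong to $\mathcal U$.

Lemma 3 bounds the sum DoF of $\mathcal W$ by $|\mathcal A|$.

**Averaging.** If $t_c+r_c\le\rho$, then $\mathcal L_{r_c+1}\subseteq\mathcal L_{\rho+1-t_c}$, and one of the two conditions always holds. Otherwise the conditions are mutually exclusive, with probabilities

$$
\frac{(\rho+1-r_c)^+}{\rho+2}\qquad\text{and}\qquad\frac{(\rho+1-t_c)^+}{\rho+2}.
$$

In either case, the message belongs to $\mathcal W$ with probability $\omega_\rho(t_c,r_c)/(\rho+2)$. Also, $\mathbb E|\mathcal A|=K\frac{\rho+1}{\rho+2}$. Taking expectations over $\theta$ gives

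$$
\sum_{k\in\Lambda_L}\sum_c\omega_\rho(t_c,r_c)\,d_{k,c}\le(\rho+1)K .
$$

Only $O(N^{\nu-1})$ users lie outside $\Lambda_L$. Each $d_{k,c}$ is at most $|r_c\mathcal N|$, which bounds the number of antennas from which the message is decoded. Dividing by $K=N^\nu$ and letting $N\to\infty$ proves (4). ∎
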